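\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wt}[1]{\langle #1\rangle}

\title{A Short Proof of Moment Consistency\\ for Data-driven Power Posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A power posterior is obtained by applying Bayes' rule to the likelihood raised to a power $\alpha$. Ray, Avella Medina and Rush proved that it is asymptotically Gaussian, together with all of its moments, when $\alpha$ is chosen from the data and is equivalent to a sequence that vanishes more slowly than $1/n$. We give a short, self-contained proof of their theorem. The passage from a deterministic to a data-driven power, for which they use two additional conditions on the likelihood and a long tail analysis, is reduced to the inequality $2\sqrt{L}\le\lambda L+\lambda^{-1}$. Both additional conditions turn out to be unnecessary. We also obtain their $1/(\alpha n)$ bound on the distance between the posterior mean and the maximum likelihood estimator by a reflection argument, which uses no Laplace expansion and covers all $\alpha\ge 1/n$ at once.
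\end{abstract}

\section{Introduction}\label{sec:intro}

The power $\alpha$ in a tempered posterior is usually tuned on the same data that enter the likelihood. Ray, Avella Medina and Rush \cite{RAR26} observed that cross-validation often returns a power $\hat\alpha_n$ that tends to zero, and they developed an asymptotic theory for this regime. Their main theorem \cite[Theorem 1]{RAR26} is a Bernstein--von Mises (BvM) theorem with polynomial weights. It compares the $\hat\alpha_n$-posterior with a Gaussian centered at the maximum likelihood estimator (MLE), provided that $\hat\alpha_n/\alpha_n\to1$ in probability for a deterministic sequence $\frac1n\ll\alpha_n\ll1$.

Their proof has two stages. For the deterministic power, it controls a two-point density ratio on a specially constructed sequence of growing balls \cite[Appendix A.1 and Lemmas 3--6]{RAR26}. For the random power, it imposes two further conditions on the likelihood, shows that they imply bounds on all posterior moments, and checks that the hypotheses survive a random tilt \cite[Propositions 5, 7 and 8]{RAR26}. Our observation is that the moment bounds already assumed at the power $\alpha_n$ imply those needed at the power $\hat\alpha_n$.

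This note makes two contributions.
\begin{enumerate}[(a)]
\item We prove both assertions of \cite[Theorem 1]{RAR26} from Markov's inequality and the arithmetic--geometric mean inequality (Theorem \ref{thm:moments}). The proof does not use the two further conditions on the likelihood. When the prior is proper, it does not use boundedness of the prior either.
\item We give a short proof of the companion bound on the posterior mean \cite[Theorem 2]{RAR26}, uniformly in the power (Theorem \ref{thm:mean}). Here one assumption must be read as it is used in the original proof, since its printed form is too weak (Remark \ref{rem:reading}).
\end{enumerate}

\subsection{Related work}

The closest work is \cite{RAR26}, to which the statements and assumptions considered here are due. Its density-ratio argument descends from Kleijn and van der Vaart \cite{KV12}, through the fixed-power results of \cite{AMRV22,RAR23}.

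For a deterministic power we follow an older route: prove that the unnormalized posterior converges on fixed balls, control its tails, and normalize at the end. This scheme, isolated in Lemma \ref{lem:normalize}, is classical \cite{IH81,LC98}. It is used with polynomial weights in \cite{CH03} and in a concise deterministic form in \cite{Miller21}. Those works control the tails through conditions on the likelihood, and \cite{Brunel26} does so through convexity. Random powers of constant order are treated in \cite{Tanaka26} for convex losses and in \cite{FAM26} for a robust generalized posterior.

Bounding the integral of a square root by weighted integrals is a familiar device from inequalities of Carlson type \cite{Carlson34}. What we add is its use to carry posterior moment bounds from one power to a random nearby power, which removes the need to study the tails of the likelihood. The cancellation of odd terms behind Theorem \ref{thm:mean} is standard in Laplace's method \cite{TK86}, and the comparison of a posterior with its reflection about a point is the basis of \cite{PDS24}.

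\subsection{Statistical model and $\alpha$-posteriors}

The sample $X^n$ has true density $f_{0,n}$. It is modeled by a possibly misspecified family $f_n(\cdot|\theta)$, indexed by an open set $\Theta\subset\R^p$; we set $f_n(X^n|\theta)=0$ for $\theta\notin\Theta$. The MLE is $\hat\theta=\arg\max_\theta f_n(X^n|\theta)$. For a prior density $\pi$, which may be improper, and a power $\alpha>0$, the $\alpha$-posterior is
\[
\pi_{n,\alpha}(\theta|X^n)=\frac{f_n(X^n|\theta)^\alpha\,\pi(\theta)}{\int f_n(X^n|\theta')^\alpha\,\pi(\theta')\,d\theta'} .
\]
We keep the standing convention of \cite{RAR26} that the denominator is finite.

\subsection{Notation and general definitions}

Probabilities and the symbols $o_P$ and $O_P$ refer to $f_{0,n}$ as $n\to\infty$, and $a_n\ll b_n$ means $a_n/b_n\to0$. We write $\|\cdot\|$ for the Euclidean norm and $\phi(\cdot|\mu,\Sigma)$ for the Gaussian density. Integrals without a stated domain are over $\R^p$. For a function $u$ on $\R^p$, let
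\[
\wt{h}=1+\|h\|,\qquad \M_k(u)=\int\wt{h}^k|u(h)|\,dh,\qquad \bar u=\frac{u}{\int u}.
\]

\subsection{Organization}

Section \ref{sec:example} explains the idea on an example. Section \ref{sec:results} states the two theorems and compares them with the originals, and Section \ref{sec:discussion} concludes. Complete proofs are in Appendix \ref{app:proofs}; they invoke no result from the cited papers. Appendix \ref{app:examples} contains the examples behind Remark \ref{rem:reading}.

\section{A motivating example for changing the power}\label{sec:example}

Think of a bounded function $L\ge0$ as a tempered likelihood, and take a flat prior. Increasing the power of $L$ is harmless, but decreasing it makes the tails heavier. For example, if $L(h)=\wt{h}^{-d}$, then $\M_k(L)$ is finite exactly when $k<d-p$, while $\M_k(\sqrt L)$ is finite exactly when $k<d/2-p$. Halving the power costs about half of the moments.

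It never costs much more. For all $\lambda>0$,
\begin{equation}\label{eq:amgm}
2\sqrt L\le\lambda L+\lambda^{-1},
\end{equation}
and the choice $\lambda=\wt{h}^{k+p+1}$ gives
\[
2\M_k(\sqrt L)\le\M_{2k+p+1}(L)+\int\wt{h}^{-p-1}dh .
\]
The last integral is finite, so bounds on all moments of $L$ yield bounds on all moments of $\sqrt L$. A single multiple of $\sqrt L$ dominates $L^t$ for every $t\in[\frac12,\frac32]$. It therefore does not matter how $t$ depends on the data.

\section{Asymptotic results for the $\hat\alpha_n$-posterior}\label{sec:results}

\subsection{BvM theorem and consistency of moments}

\subsubsection{Main result}

Fix one deterministic sequence with $\frac1n\ll\alpha_n\ll1$. The assumptions are those of \cite{RAR26}, with the same labels, and they are needed for this sequence only.
\begin{itemize}
\item[\textbf{(A0)}] The MLE is unique, and $\Delta_n=\sqrt n(\hat\theta-\theta^*)$ is asymptotically normal for some $\theta^*\in\Theta$.
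\item[\textbf{(A1)}] Near $\theta^*$, the prior density is positive and continuous.
\item[\textbf{(A2)}] For some positive definite matrix $V$ and every $r>0$,
\[
\sup_{\|h\|\le r}\Big|\alpha_n\log\frac{f_n(X^n|\theta^*+h/\sqrt{\alpha_nn})}{f_n(X^n|\theta^*)}-\sqrt{\alpha_n}\,h^\top V\Delta_n+\frac12h^\top Vh\Big|=o_P(1).
\]
\item[\textbf{(A3)}] For every $k\ge0$, $\displaystyle\int\|\sqrt{\alpha_nn}(\theta-\theta^*)\|^k\,\pi_{n,\alpha_n}(\theta|X^n)\,d\theta=O_P(1)$.
\end{itemize}

The following theorem is proved in Appendix \ref{app:moments}.

\begin{Theorem}\label{thm:moments}
Suppose that \textbf{(A0)}--\textbf{(A3)} hold.
\begin{enumerate}[(i)]
\item For every integer $k\ge0$,
\begin{equation}\label{eq:main}
\int\|\sqrt{\alpha_nn}(\theta-\theta^*)\|^k\,\Big|\pi_{n,\alpha_n}(\theta|X^n)-\phi\Big(\theta\,\Big|\,\hat\theta,\frac{V^{-1}}{\alpha_nn}\Big)\Big|\,d\theta=o_P(1).
\end{equation}
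\item Let $\hat\alpha_n>0$ be data-dependent with $\hat\alpha_n/\alpha_n\to1$ in probability, and let $\pi$ be bounded or integrable. Then \eqref{eq:main} also holds with $\pi_{n,\hat\alpha_n}$ in place of $\pi_{n,\alpha_n}$.
\end{enumerate}
\end{Theorem}

The case $k=0$ is the BvM theorem in total variation \cite[Corollary 1]{RAR26}.

\subsubsection{Discussion}

Part (i) is the first assertion of \cite[Theorem 1]{RAR26}. Part (ii) implies the second assertion, which reaches the same conclusion from \textbf{(A0)}--\textbf{(A3)}, a bounded prior, and two more conditions. Condition 1 of \cite{RAR26} requires the average log-likelihood ratio to decrease at least logarithmically outside a fixed ball. Condition 2 places the log-likelihood between two quadratics on a ball of twice that radius about the MLE.

These conditions are real restrictions. For instance, Condition 1 forces the likelihood to vanish as $\|\theta\|\to\infty$, which fails for the mixture model $\frac12\mathcal N(0,1)+\frac12\mathcal N(\theta,1)$. Apart from \textbf{(A3)}, the only global property of the likelihood in our proof is that $\hat\theta$ maximizes it.

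\subsection{Asymptotic normality of the posterior mean}

\subsubsection{Main result}

Denote the posterior mean and the average log-likelihood deficit by
\[
\hat\theta^{\mathrm B}_\alpha=\int\theta\,\pi_{n,\alpha}(\theta|X^n)\,d\theta,
\qquad
D_n(x)=\frac1n\log\frac{f_n(X^n|\hat\theta)}{f_n(X^n|\hat\theta+x)}\in[0,\infty].
\]
When the assumptions of \cite[Theorem 2]{RAR26} are written in terms of $D_n$, the power cancels from them.
\begin{itemize}
\item[\textbf{(A1')}] The prior is a probability density with finite mean. Near $\theta^*$ it is positive and of class $C^2$.
\item[\textbf{(A2')}] There are random symmetric matrices $H_n$ and random cubic forms $T_n$ with the following property. For each $\epsilon>0$ there are $M,\delta>0$ such that, for large $n$ and with probability at least $1-\epsilon$, the eigenvalues of $H_n$ lie in $[1/M,M]$ and
\begin{equation}\label{eq:expansion}
\big|D_n(x)-\tfrac12x^\top H_nx+T_n(x)\big|\le M\|x\|^4\quad\text{for all }\|x\|\le\delta.
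\end{equation}
\item[\textbf{(A3')}] For each $\epsilon,\delta>0$ there is $c>0$ such that, for large $n$, $\inf_{\|x\|\ge\delta}D_n(x)\ge c$ with probability at least $1-\epsilon$.
\end{itemize}

The next theorem is proved in Appendix \ref{app:mean}.

\begin{Theorem}\label{thm:mean}
Under \textbf{(A0)} and \textbf{(A1')}--\textbf{(A3')},
\[
\sup_{\alpha\ge1/n}\ \alpha n\,\|\hat\theta^{\mathrm B}_\alpha-\hat\theta\|=O_P(1).
\]
\end{Theorem}

Since the bound is uniform, we may substitute any random power for $\alpha$.

\begin{Corollary}\label{cor:mean}
Under the same assumptions, let $\hat\alpha_n>0$ be data-dependent. If $\hat\alpha_n/\alpha_n\to1$ in probability and $\alpha_nn\to\infty$, then $\hat\theta^{\mathrm B}_{\hat\alpha_n}-\hat\theta=O_P(1/(\alpha_nn))$. If $\sqrt n\,\hat\alpha_n\to\infty$ in probability, then $\sqrt n(\hat\theta^{\mathrm B}_{\hat\alpha_n}-\theta^*)=\Delta_n+o_P(1)$, which is asymptotically normal.
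\end{Corollary}

\subsubsection{Discussion}

Corollary \ref{cor:mean} gives the conclusions of \cite[Theorem 2 and Corollary 2]{RAR26}. Its second assertion does not require $\hat\alpha_n$ to have a deterministic equivalent. It thus covers a power that is very large on some samples and vanishes more slowly than $n^{-1/2}$ on the others.

\begin{Remark}\label{rem:reading}
As printed in \cite{RAR26}, \textbf{(A2')} bounds the remainder on one side only, and asks that $H_n$ be positive definite without bounding its eigenvalues. The proof there squares the remainder bound and treats the determinant of $H_n$ and the moments of $\mathcal N(0,H_n^{-1})$ as bounded. Our version makes these requirements explicit. Appendix \ref{app:examples} shows that the conclusion can fail if the absolute value or either eigenvalue bound is omitted. This point does not concern Theorem \ref{thm:moments}.
\end{Remark}

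\section{Discussion}\label{sec:discussion}

Both proofs rest on an inequality that holds, for a fixed sample, over a whole range of powers. For this reason neither needs to verify the assumptions again for a randomly tilted likelihood. In Theorem \ref{thm:moments} the price is that moments of order about $2k+p$ at the power $\alpha_n$ are used to control the $k$th moment at the power $\hat\alpha_n$, and \textbf{(A3)} supplies them all. We have not revisited the results of \cite{RAR26} on the boundary case $\alpha_n\asymp1/n$ or on Wasserstein limits of mixed posteriors.

\newpage
\appendix

\section{Proofs of main results}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:moments}}\label{app:moments}

Let $g(h)=\exp(-\frac12h^\top Vh)$. We begin with the standard truncation argument.

\begin{Lemma}\label{lem:normalize}
Let $u_n\ge0$ be random functions on $\R^p$ such that, for all $r>0$ and $k\ge0$,
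\[
\text{(a)}\quad\sup_{\|h\|\le r}|u_n(h)-g(h)|=o_P(1),\qquad\qquad\text{(b)}\quad\M_k(u_n)=O_P(1).
\]
Then $\M_k(\bar u_n-\bar g)=o_P(1)$ for all $k\ge0$.
\end{Lemma}

\begin{proof}
For any $r>0$,
\[
\M_k(u_n-g)\le\int_{\|h\|\le r}\wt{h}^k|u_n-g|\,dh+\frac{\M_{k+1}(u_n)+\M_{k+1}(g)}{r}.
\]
Given $\epsilon>0$, use (b) to fix $r$ so that, for large $n$, the second term exceeds $\epsilon$ with probability at most $\epsilon$. The first term is $o_P(1)$ by (a). Hence $\M_k(u_n-g)=o_P(1)$. In particular $\int u_n\to\int g>0$ in probability, and so
\[
\M_k(\bar u_n-\bar g)\le\frac{\M_k(u_n-g)}{\int u_n}+\Big|\frac1{\int u_n}-\frac1{\int g}\Big|\,\M_k(g)=o_P(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Let $t_n=1$ in part (i) and $t_n=\hat\alpha_n/\alpha_n$ in part (ii). Put $m=\alpha_nn\to\infty$ and
\[
L_n(h)=\Big[\frac{f_n(X^n|\theta^*+h/\sqrt m)}{f_n(X^n|\theta^*)}\Big]^{\alpha_n},\qquad
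w_n(h)=\frac{\pi(\theta^*+h/\sqrt m)}{\pi(\theta^*)},\qquad
\hat h=\sqrt m(\hat\theta-\theta^*).
\]
By \textbf{(A2)}, $L_n$ is well defined with probability tending to one. By \textbf{(A0)}, $\hat h=\sqrt{\alpha_n}\Delta_n=o_P(1)$.

In the variable $h=\sqrt m(\theta-\theta^*)$, the posterior and the Gaussian in \eqref{eq:main} have densities $\bar u_n$ and $\bar v_n$, where
\[
u_n=L_n^{t_n}w_n,\qquad v_n=g(\cdot-\hat h).
\]
The integral in \eqref{eq:main} is thus at most $\M_k(\bar u_n-\bar g)+\M_k(\bar v_n-\bar g)$, and it suffices to check (a) and (b) of Lemma \ref{lem:normalize} for $u_n$ and $v_n$. For $v_n$ they hold because $g$ is uniformly continuous and $\M_k(v_n)\le\wt{\hat h}^k\M_k(g)$. We turn to $u_n$.

\medskip\noindent\textbf{Step 1: Convergence on fixed balls.}
Uniformly on each fixed ball, \textbf{(A1)} gives $w_n\to1$ and \textbf{(A2)} gives
\begin{equation}\label{eq:local}
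\log L_n(h)=h^\top V\hat h-\tfrac12h^\top Vh+o_P(1)=\log g(h)+o_P(1).
\end{equation}
Since $t_n\to1$ in probability, both $L_nw_n$ and $L_n^{t_n}w_n$ satisfy (a).

\medskip\noindent\textbf{Step 2: Moments at the deterministic power.}
Let $Z_n=\int L_nw_n<\infty$. Assumption \textbf{(A3)} says that $\M_k(L_nw_n)/Z_n=O_P(1)$ for every $k$. Given $\epsilon>0$, choose $M$ so that $\M_1(L_nw_n)\le MZ_n$ with probability at least $1-\epsilon$ for large $n$. On this event, Markov's inequality shows that at least half of the mass of $L_nw_n$ lies in the ball of radius $2M$. By Step 1, we then have
\[
Z_n\le2\int_{\|h\|\le2M}L_nw_n\,dh\le2\int g+o_P(1).
\]
Hence $Z_n=O_P(1)$, and
\begin{equation}\label{eq:moments}
\M_k(L_nw_n)=O_P(1)\quad\text{for every }k\ge0.
\end{equation}
This is (b) when $t_n=1$, so part (i) is proved.

\medskip\noindent\textbf{Step 3: Moments at the random power.}
The function $L_n$ attains its global maximum at $\hat h=o_P(1)$, so \eqref{eq:local} gives $\sup_hL_n(h)=1+o_P(1)$. With probability tending to one we therefore have $L_n\le2$ everywhere and $t_n\in[\frac12,\frac32]$. On this event, \eqref{eq:amgm} gives, for all $h$,
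\[
L_n^{t_n}=L_n^{t_n-1/2}\sqrt{L_n}\le2\sqrt{L_n}\le\wt{h}^{k+p+1}L_n+\wt{h}^{-k-p-1}.
\]
Multiplying by $\wt{h}^kw_n$ and integrating yields
\[
\M_k(L_n^{t_n}w_n)\le\M_{2k+p+1}(L_nw_n)+\int\wt{h}^{-p-1}w_n(h)\,dh .
\]
The first term on the right is $O_P(1)$ by \eqref{eq:moments}. The second is deterministic, and it is $O(1)$ if $\pi$ is bounded. If instead $\pi$ is integrable, use \textbf{(A1)} to choose $\delta>0$ with $w_n(h)\le2$ for $\|h\|\le\delta\sqrt m$. The second term is then at most
\[
2\int\wt{h}^{-p-1}dh+(\delta\sqrt m)^{-p-1}\,\frac{m^{p/2}}{\pi(\theta^*)}\int\pi=O(1).
\]
So (b) holds in either case, which proves part (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:mean}}\label{app:mean}

\begin{proof}
\textbf{Step 1: An event that does not depend on the power.}
Write $b(x)=\pi(\hat\theta+x)$ and fix $\epsilon>0$. We claim that there are constants $c,C,\delta>0$ such that, for large $n$ and with probability at least $1-\epsilon$,
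\begin{align}
c\|x\|^2\le D_n(x)\le C\|x\|^2,&\qquad|D_n(x)-D_n(-x)|\le C\|x\|^3&&(\|x\|\le\delta),\label{eq:D}\\
c\le b(x)\le C,&\qquad|b(x)-b(-x)|\le C\|x\|&&(\|x\|\le\delta),\label{eq:b}\\
\inf_{\|x\|\ge\delta}D_n(x)\ge c,&\qquad\int\|x\|\,b(x)\,dx\le C.\label{eq:tail}
\end{align}
Apply \textbf{(A2')} with $\epsilon/3$. Since $D_n\ge0$, \eqref{eq:expansion} gives $T_n\le M\delta^2/2+M\delta^4$ on the sphere $\|x\|=\delta$. As $T_n$ is odd and homogeneous, $|T_n(x)|\le(M/(2\delta)+M\delta)\|x\|^3$ for all $x$. Hence $|D_n(x)-\frac12x^\top H_nx|\le M'\|x\|^3$ for $\|x\|\le\delta$, with a deterministic $M'$. After decreasing $\delta$, the eigenvalue bounds give \eqref{eq:D}.

Decrease $\delta$ further so that $\pi$ is positive and Lipschitz on the closed ball of radius $2\delta$ about $\theta^*$. By \textbf{(A0)}, $\|\hat\theta-\theta^*\|\le\delta$ with probability tending to one. This gives \eqref{eq:b} and, because the prior has a finite mean, the second half of \eqref{eq:tail}. The first half is \textbf{(A3')} with $\epsilon/3$ and this $\delta$.

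\medskip\noindent\textbf{Step 2: Reflection.}
Work on this event, let $s=\alpha n\ge1$ be arbitrary, and put $F(x)=e^{-sD_n(x)}b(x)$. Then
\[
\hat\theta^{\mathrm B}_\alpha-\hat\theta=\frac{\int xF(x)\,dx}{\int F(x)\,dx}.
\]
The positive constants $K_i$ below depend only on $c,C,\delta$ and $p$. On the ball $\|x\|\le\delta/\sqrt s$ we have $F\ge ce^{-C\delta^2}$, so $\int F\ge K_1s^{-p/2}$.

For the numerator, combine \eqref{eq:D} and \eqref{eq:b} with $|e^{-y}-e^{-z}|\le|y-z|e^{-\min(y,z)}$ to get
\[
|F(x)-F(-x)|\le\big(C\|x\|+C^2s\|x\|^3\big)e^{-cs\|x\|^2}\qquad(\|x\|\le\delta).
\]
Pairing $x$ with $-x$, and then rescaling $x$ by $\sqrt s$, we find
\begin{align*}
\Big\|\int_{\|x\|\le\delta}xF(x)\,dx\Big\|
&=\frac12\Big\|\int_{\|x\|\le\delta}x\,[F(x)-F(-x)]\,dx\Big\|\\
&\le\int\big(C\|x\|^2+C^2s\|x\|^4\big)e^{-cs\|x\|^2}dx=K_2s^{-p/2-1}.
\end{align*}
By \eqref{eq:tail}, the region $\|x\|>\delta$ contributes at most $Ce^{-cs}\le K_3s^{-p/2-1}$. Therefore $s\|\hat\theta^{\mathrm B}_\alpha-\hat\theta\|\le(K_2+K_3)/K_1$ for all $s\ge1$ simultaneously.
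\end{proof}

\section{Complementary examples}\label{app:examples}

These examples justify Remark \ref{rem:reading} and are not used in the proofs. Let $p=1$, let the $X_i$ be independent $\mathcal N(0,1)$ variables with average $\bar X$, and take the prior $\mathcal N(1,1)$. Consider the location model
\[
f_n(X^n|\theta)\propto\exp\Big(-n\rho_n(\theta-\bar X)-\frac12\sum_{i=1}^n(X_i-\bar X)^2\Big),
\]
whose normalizing constant does not depend on $\theta$. For each $\rho_n$ below we have $\hat\theta=\bar X$ and $D_n=\rho_n$. Assumptions \textbf{(A0)}, \textbf{(A1')} and \textbf{(A3')} hold with $\theta^*=0$. The printed form of \textbf{(A2')} holds with $T_n=0$, since it then asks only that $H_n>0$ and $\frac12H_nx^2-\rho_n(x)\le Mx^4$ near zero.

Let $\frac1n\ll\alpha_n\ll1$ and $m=\alpha_nn$. The posterior density of $x=\theta-\hat\theta$ is proportional to $\exp(-m\rho_n(x)+\beta x-x^2/2)$, where $\beta=1-\bar X\to1$ almost surely. In each case its mean $\mu_n=\hat\theta^{\mathrm B}_{\alpha_n}-\hat\theta$ fails to be $O_P(1/m)$.

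\medskip\noindent\textbf{One-sided remainder:} Let $\rho_n=\rho$, where $\rho(x)=x^2$ for $x\ge0$ and $\rho(x)=4x^2$ for $x<0$, and take $H_n=2$. Substituting $y=\sqrt m\,x$ and using dominated convergence,
\[
\sqrt m\,\mu_n\to\frac{\int ye^{-\rho(y)}dy}{\int e^{-\rho(y)}dy}>0.
\]

\noindent\textbf{Vanishing curvature:} Let $\rho_n(x)=x^4+x^2/n$ and $H_n=2/n$. Substitute $y=m^{1/4}x$ and write $q_n(y)=\exp(-y^4-(\alpha_n+\frac12)y^2/\sqrt m)$. By symmetry and dominated convergence,
\[
\sqrt m\,\mu_n=\frac{\int m^{1/4}y\sinh(\beta m^{-1/4}y)\,q_n(y)\,dy}{\int\cosh(\beta m^{-1/4}y)\,q_n(y)\,dy}\to\frac{\int y^2e^{-y^4}dy}{\int e^{-y^4}dy}>0.
\]

\noindent\textbf{Exploding curvature:} Let $\rho_n(x)=e^nx^2$ for $x\le1$ and $\rho_n(x)=x^2$ for $x>1$, and take $H_n=2e^n$. The unnormalized posterior has mass and first absolute moment $O_P(e^{-n/2})$ on $(-\infty,1]$. When $\beta\ge0$, its mass on $(1,2)$ is at least $e^{-4m-2}$. Since $m=o(n)$, it follows that $\mu_n\ge1-o_P(1)$.

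\end{document}
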